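# A linear criterion for normal forms of equivariant maps in infinite dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** An equivariant map between tame Fréchet manifolds is shown to have an equivariant normal form at a point if and only if the action is proper at that point and the deformation chain is uniformly regular in suitable equivariant frames. The slice and the linearizing charts are constructed rather than assumed. The main tool is an approximate Poincaré lemma: every tame one-form is exact up to a smoothing operator. It also yields necessary and sufficient conditions for Bochner linearization and for the existence of slices. Examples show that equivariance of the frames cannot be dropped. If the deformation complex is Fredholm, the moduli space has Kuranishi charts even without it.

## 1 Introduction

Near a given solution, a moduli space is described by the linearized equation together with a nonlinear obstruction. This principle goes back to Kuranishi [Ku], and Diez and Rudolph [DR1] turned it into a general theorem. They consider a $G$-equivariant map $f\colon M\to N$, a point $m$ with image $\mu$, and the moduli space $f^{-1}(\mu)/G_\mu$. In the tame Fréchet category, their normal form theorem [DR1, Theorems 4.6 and 4.11] assumes that $G_\mu$ is a Lie subgroup acting properly and that the deformation chain
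$$\mathfrak g_\mu\longrightarrow T_xM\xrightarrow{\,T_xf\,}T_{f(x)}N$$
is uniformly regular. It also has two nonlinear hypotheses: there is a linear slice at $m$, and the action of $G_m$ on $N$ can be linearized at $\mu$. Both are retained in the later work [DR3].

In finite dimensions these two hypotheses are theorems of Palais [Pa] and Bochner [Bo]. For Fréchet manifolds they must be established separately. The slice theorem of [DR2], which extends work of Subramaniam [Su], relies on a graded Riemannian metric and a local addition, and Bochner's proof breaks down [Di, Remark 3.1.5]. Particular moduli problems can be handled directly, as in the recent proof of Kuranishi's theorem in [CP]. Diez and Rudolph suggest that regularity of the chain might be equivalent to the existence of a normal form, and that less than a slice should suffice for Kuranishi charts [DR1, Remarks 4.12 and 5.5].

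*We replace both nonlinear hypotheses by an equivariance condition on the frames in which the chain is regular, and we prove that the resulting criterion is necessary and sufficient.*

The difficulty is that invertibility is not an open condition in Fréchet spaces. It does, however, survive small smoothing perturbations. We show that every frame is the derivative of a chart up to such a perturbation, and this property is stable under averaging. The chart is an abstract paraproduct in the sense of Bony [By]. The use of paraproducts in Nash–Moser problems is due to Hörmander [Hö]; see also Alazard and Shao [AS]. The averaging is Bochner's, and our counterexamples adapt the moving projection of Hofer, Wysocki and Zehnder [HWZ, Lemma 1.23], which is also used in [FZW].

The sections contain the following.

**Section 2.** We prove the approximate Poincaré lemma (Theorem 2.3).

**Section 3.** A compact group action can be linearized exactly when the tangent bundle is equivariantly trivial near the fixed point (Theorem 3.1), and this can fail. A slice with compact stabilizer exists exactly when the action is proper and regular at the point (Theorem 3.8). No metric is needed, and the stabilizer is proved to be a Lie subgroup.

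**Section 4.** We prove the main result, Theorem 4.3. Examples show that regularity in arbitrary frames does not imply a normal form.

**Section 5.** For Fredholm complexes, regularity in arbitrary frames and properness on the solution set already give Kuranishi charts (Theorem 5.1).

**Appendix.** We collect the cited facts from tame calculus and the definition of a slice.

**Conventions.** All spaces, manifolds, Lie groups and splittings are tame, and all maps and actions are tame smooth, in the sense of Hamilton [Ha]. This includes the Banach setting. The non-tame variants of [DR1, Theorem 4.6] are not treated.

We work with germs at base points, and charts send the base point to $0$. A *family* over $(P,p)$ is a germ of a vector bundle morphism. It is *invertible* if the fibrewise inverses exist and form a family. A *frame* of a bundle $\mathcal E$ is an invertible family $\theta_x\colon\mathcal E_x\to\mathcal E_p$ with $\theta_p=\mathrm{id}$. A *$K$-module* is a space with a linear $K$-action. Integrals over compact groups use the normalized Haar measure.

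The infinitesimal action is written $a_x\colon\mathfrak g\to T_xM$, so that $g\cdot a_x\xi=a_{g\cdot x}\operatorname{Ad}_g\xi$. Constants $C$ may depend on the indices of the seminorms.

## 2 Frames and charts

### 2.1 Negligible families

**Definition 2.1.** A family $R(x)\colon E\to F$ over $(X,0)$ is *smoothing* if there are an integer $r$ and a neighborhood of $0$ on which
$$\|R(x)v\|_n\le C\,(1+\|x\|_{n+r})\,\|v\|_r\qquad\text{for all }n\text{ and }v.\tag{2.1}$$
It is *negligible* if in addition $R(0)=0$. We write $A\equiv B$ if $A-B$ is negligible.

**Lemma 2.2.**

1. *Smoothing families are stable under sums, under pull-back by germs, and under composition with arbitrary families on either side. In particular, Definition 2.1 makes sense for bundle morphisms over manifolds.*
2. *A family that factors through a finite-dimensional space is smoothing.*
3. *If $A$ is invertible and $B\equiv A$, then $B$ is invertible and $B^{-1}\equiv A^{-1}$.*

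*Proof.* (1) Take a common $r$ for (2.1) and for the estimate (A.1) of a family $A$, and restrict to $\|x\|_{2r}\le1$. Then $\|A(x)v\|_r\le C\|v\|_{2r}$, so $RA$ is smoothing. Moreover,
$$\|ARv\|_n\le C(1+\|x\|_{n+r})\|Rv\|_r+C\|Rv\|_{n+r}\le C(1+\|x\|_{n+2r})\|v\|_r .$$
For the pull-back by a germ, insert its tame estimate into (2.1).

(2) Such a family is a finite sum of terms $\ell(x,v)\,w(x)$ with $|\ell(x,v)|\le C\|v\|_r$ and $\|w(x)\|_n\le C(1+\|x\|_{n+r})$.

(3) Write $A^{-1}B=1-R$ with $R$ negligible. Since $R(0)=0$ and $DR$ is a continuous family of bilinear maps, there is $r'$ with $\|R(x)v\|_r\le C\|x\|_{r'}\|v\|_{r'}$ near $0$. Combined with (2.1), this gives
$$\|R(x)^2v\|_r\le C\|x\|_{r'}(1+\|x\|_{r'+r})\|v\|_r\le\tfrac12\|v\|_r$$
on a smaller neighborhood, which does not depend on $n$. Applying (2.1) once more,
$$\|R(x)^kv\|_n\le C\,2^{-k/2}(1+\|x\|_{n+r})\|v\|_r\qquad(k\ge1).$$
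Hence $\sum_kR^k$ is a continuous and tame inverse of $1-R$. It is tame smooth by (A2). Finally, $B^{-1}-A^{-1}=B^{-1}(A-B)A^{-1}$. ∎

### 2.2 Approximate Poincaré lemma

The one-form in the following theorem is not assumed to be closed.

**Theorem 2.3 (Approximate Poincaré lemma).** *Let a compact Lie group $K$ act on a manifold $P$ with fixed point $p$, and let $Z$ be a $K$-module. For every equivariant family $\alpha\colon TP\to Z$ there is an equivariant germ $F\colon(P,p)\to(Z,0)$ with $TF\equiv\alpha$.*

*Proof.* First let $K$ be trivial and $(P,p)=(X,0)$. Choose tame linear maps $L\colon X\to\Sigma(B)$ and $L'\colon\Sigma(B)\to X$ with $L'L=\mathrm{id}$. Put $\Delta_j=L'\operatorname{pr}_jL$, where $\operatorname{pr}_j$ keeps only the $j$-th entry of a sequence. Put $S_j=\Delta_0+\dots+\Delta_j$ and $S_{-1}=0$. Then $S_jx\to x$.

If $L$ and $L'$ have degree $d_0$, then $\|\Delta_jx\|_n\le Ce^{j(n+d_0)}\|(Lx)_j\|_B$. With $d=2d_0$ we obtain, for all integers $n,l\ge0$,
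$$\sum_je^{lj}\|\Delta_jx\|_n\le C\|x\|_{n+l+d},\qquad\sum_{i\le j}\|\Delta_ix\|_n\le Ce^{j(n+d)}\|x\|_d .\tag{2.2}$$
In particular, the $S_j$ are equicontinuous.

Let $U$ be a convex open neighborhood of $0$ on which $\alpha$ is defined and $D\alpha$ satisfies (A.1). Choose an open neighborhood $U_0\subseteq U$ of $0$ on which $\|x\|_d\le1$ and $S_jx\in U$ for all $j$. For $x\in U_0$ define
$$\Pi(x,w)=\sum_{j\ge0}\alpha(S_jx)\,\Delta_jw,\qquad F(x)=\Pi(x,x).$$

*The map $\Pi$ is tame smooth.* It is linear in $w$, so it suffices to treat derivatives in $x$. Fix $x_0\in U_0$ and $k\ge0$. The set $\{x_0\}\cup\{S_jx_0\}_j$ is compact, so $D^k\alpha$ satisfies (A.1), with a single $r$, on a neighborhood of this set. By equicontinuity, that neighborhood contains all $S_jx$ for $x$ near $x_0$.

For bounded $\|v_i\|_{r+d}$, the $n$-th seminorm of $D^k\alpha(S_jx)(S_jv_1,\dots,S_jv_k,\Delta_jw)$ is therefore at most
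$$C\Big(1+\|x\|_{n+r+d}+\sum_i\|v_i\|_{n+r+d}\Big)\|\Delta_jw\|_r+C\|\Delta_jw\|_{n+r}.$$
By (2.2) with $l=1$, each differentiated series converges locally uniformly in every seminorm. By (2.2) with $l=0$, its sum satisfies a tame estimate. This proves the claim.

*The family $R=DF-\alpha$ is negligible.* Telescoping the limit $\alpha(x)v=\lim_j\alpha(S_jx)S_jv$ gives
$$\alpha(x)v=\Pi(x,v)+\sum_j\big(\alpha(S_jx)-\alpha(S_{j-1}x)\big)S_{j-1}v .$$
Consequently,
$$R(x)v=\sum_j\Big[D\alpha(S_jx)(S_jv,\Delta_jx)-\int_0^1D\alpha(S_{j-1}x+t\Delta_jx)(\Delta_jx,S_{j-1}v)\,dt\Big].$$
In each term, $v$ occurs only through $S_jv$ or $S_{j-1}v$, and it is accompanied by $\Delta_jx$. By (A.1) on $U$ and the second inequality in (2.2), the $n$-th seminorm of the $j$-th term is at most
$$C\|v\|_d\Big(e^{j(n+2r+2d)}\|\Delta_jx\|_r+e^{j(r+d)}\|\Delta_jx\|_{n+r}\Big).$$
The first inequality in (2.2) now yields $\|R(x)v\|_n\le C\|x\|_{n+3r+3d}\|v\|_d$.

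*Averaging.* For general $K$, construct $F$ as above and put $\bar F(x)=\int_Kk^{-1}\cdot F(k\cdot x)\,dk$ on a small invariant neighborhood. By compactness, the tame estimates for the actions and their derivatives hold uniformly in $k$. Thus $\bar F$ is tame smooth and equivariant. Since $\alpha$ is equivariant,
$$(T_x\bar F-\alpha_x)v=\int_Kk^{-1}\cdot R(k\cdot x)(k\cdot v)\,dk .$$
The proof of Lemma 2.2(1) gives (2.1) for the integrand, uniformly in $k$. The integrand vanishes at $x=p$. ∎

**Corollary 2.4.** *If $\alpha$ is invertible, then $F$ is an equivariant chart at $p$.*

*Proof.* Apply Lemma 2.2(3) and the Nash–Moser theorem (A1). ∎

## 3 Normal form of a group action

### 3.1 Linearization at a fixed point

**Theorem 3.1 (Linearization — tame Fréchet).** *An action of a compact Lie group on a manifold $P$ can be linearized at a fixed point $p$ if and only if $TP$ has an equivariant frame at $p$.*

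*Proof.* An equivariant chart $\kappa$ gives the frame $(T_p\kappa)^{-1}T\kappa$. The converse is Corollary 2.4. ∎

For instance, an action of a compact Lie group by automorphisms of a Lie group can always be linearized at $e$, because the Maurer–Cartan form is an equivariant frame. In general the condition is not automatic.

**Example 3.2.** Let $\Sigma=\Sigma(\mathbb R)$. Consider matrices $Q(t)$, $0<t<1$, whose entries are smooth, satisfy $|\partial_t^kQ_{ij}|\le C_kt^{-2k}$, and vanish unless $|i-1/t|\le1$ and $|j-1/t|\le1$. Then
$$\|\partial_t^kQ(t)y\|_n\le C\,t^{-2k}e^{-1/t}\|y\|_{n+1}.\tag{3.1}$$
Hence $Q$, extended by $0$ for $t\le0$, is a family on $\Sigma$.

Choose $\phi\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\phi(\cdot-j)^2=1$, and take $Q_{ij}(t)=\phi(1/t-i)\,\phi(1/t-j)$. For $0<t<1$ this is a projection of rank one. Therefore
$$\sigma(t,y)=\big(t,\;y-2Q(t)y\big)$$
is a tame smooth involution of $P=(-1,1)\times\Sigma$. We have $T_0\sigma=\mathrm{id}$, but $\sigma$ is not the identity on any neighborhood of $0$. This $\mathbb Z_2$-action cannot be linearized.

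### 3.2 Slices

Let $G$ act on $M$, fix $m\in M$, and write $K=G_m$ and $H^0=\ker a_m$. When $H^0$ is finite-dimensional, $\mathfrak q$ denotes a closed complement of it in $\mathfrak g$.

**Definition 3.3.** Suppose $\dim H^0<\infty$. A family $\tau\colon X\to h^*TM$ along a germ $h\colon(P,p)\to(M,m)$ is *transversal* if
$$a_h|_{\mathfrak q}\oplus\tau\colon\ \mathfrak q\oplus X\to h^*TM$$
is invertible. The action is *regular at $m$* if $\dim H^0<\infty$ and there is a transversal family along $\mathrm{id}_M$.

The action on an invariant subset $\mathcal Z\ni m$ is *proper at $m$* if $(g_n)$ has a convergent subsequence whenever $x_n\in\mathcal Z$, $x_n\to m$ and $g_n\cdot x_n\to m$.

Proper actions are proper at every point. Properness at $m$ makes $K$ compact, since $G$ is metrizable. In the next three lemmas we assume $\dim H^0<\infty$.

**Lemma 3.4.** *Let $A$ be an invertible family of endomorphisms of $\mathfrak g$ with $A(p)=\mathrm{id}$. Then $A_{\mathfrak q}=\operatorname{pr}_{\mathfrak q}A|_{\mathfrak q}$ is invertible and $a_hA|_{\mathfrak q}\equiv a_hA_{\mathfrak q}$. Transversality does not depend on $\mathfrak q$. If $\tau$ is transversal along $h$ and $g\colon(P,p)\to(G,e)$ is a germ, then $g\cdot\tau$ is transversal along $g\cdot h$.*

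*Proof.* By Lemma 2.2(2), we have $A\equiv A_{\mathfrak q}\oplus\mathrm{id}_{H^0}$ and $a_h\equiv a_h\operatorname{pr}_{\mathfrak q}$. With Lemma 2.2(3), this gives all claims but the last. The last follows by taking $A=\operatorname{Ad}_g^{-1}$ in
$$a_{g\cdot h}|_{\mathfrak q}\oplus g\cdot\tau=g\cdot\big(a_h\operatorname{Ad}_g^{-1}|_{\mathfrak q}\oplus\tau\big).\qquad∎$$

Fix a local diffeomorphism $c\colon(\mathfrak g,0)\to(G,e)$ with $T_0c=\mathrm{id}$, and put $\chi=c|_{\mathfrak q}$. Lemma 3.4 applies to the left and right logarithmic derivatives $\delta^l$ and $\delta^r$ of $c$.

Call a germ $q\colon(M,m)\to(\mathfrak q,0)$ a *gauge* if $Tq\circ a|_{\mathfrak q}\equiv\mathrm{id}$. A regular action has a gauge: apply Theorem 2.3, with the trivial group, to the $\mathfrak q$-component of $(a|_{\mathfrak q}\oplus\tau)^{-1}$.

**Lemma 3.5.** *Let $q$ be a gauge. There is a germ $u$ such that, for $(\xi,v,x)\in H^0\times\mathfrak q\times M$ near $(0,0,m)$,*
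$$q\big(c(\xi+v)\cdot x\big)=0\iff v=u(\xi,x).$$
*Moreover, $K$ is a Lie subgroup with Lie algebra $H^0$, and $(v,k)\mapsto\chi(v)k$ is a local diffeomorphism $\mathfrak q\times K\to G$ at $(0,e)$.*

*Proof.* The derivative of $q(c(\xi+v)\cdot x)$ in $v$ is $Tq\circ a\circ\delta^r|_{\mathfrak q}\equiv\delta^r_{\mathfrak q}$, which is invertible. By (A1), the map $(\xi,v,x)\mapsto(\xi,q(c(\xi+v)\cdot x),x)$ is a local diffeomorphism. This gives $u$.

Let $\Lambda$ be the set of all $c(\xi+u(\xi,m))$ with $\xi$ in a small ball. It is a connected submanifold of dimension $\dim H^0$, and it contains a neighborhood of $e$ in $K$. We show that $\Lambda\subseteq K$.

For $g$ near $e$, the space $\ker a_{g\cdot m}=\operatorname{Ad}_gH^0$ is still complementary to $\mathfrak q$, because $H^0$ is finite-dimensional. Thus $a_{g\cdot m}\mathfrak g=a_{g\cdot m}\mathfrak q$, and $Tq$ is injective on this space. Since $q(g\cdot m)=0$ on $\Lambda$, the orbit map has zero derivative on $\Lambda$. So $\Lambda\subseteq K$, and $K$ agrees with $\Lambda$ near $e$. Also $T_e\Lambda\subseteq H^0$, with equality by dimension.

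In right trivializations, the derivative of $(v,k)\mapsto\chi(v)k$ is $\delta^r(v)|_{\mathfrak q}\oplus\operatorname{Ad}_{\chi(v)}|_{H^0}\equiv\delta^r(v)$. It is therefore invertible. ∎

**Lemma 3.6.** *Let $\iota\colon(X,0)\to(M,m)$ be a germ with transversal derivative.*

1. *The map $\Psi(v,x)=\chi(v)\cdot\iota(x)$ is a local diffeomorphism. In particular, $\iota$ parametrizes a germ of a submanifold $S$.*
2. *Suppose that the action is regular at $m$, that $S$ is $K$-invariant, and that the action on $\mathcal Z$ is proper at $m$. After shrinking, $S$ satisfies (SL1) and (SL3), and every $g$ that maps a point of $S\cap\mathcal Z$ into $S$ lies in $K$.*

*Proof.* (1) By Lemma 3.4,
$$T\Psi=\chi\cdot\big(a_\iota\delta^l|_{\mathfrak q}\oplus T\iota\big)\equiv\chi\cdot\big(a_\iota|_{\mathfrak q}\oplus T\iota\big)\circ\big(\delta^l_{\mathfrak q}\times\mathrm{id}\big),$$
so $T\Psi$ is invertible.

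(2) Choose a neighborhood $W\subseteq\mathfrak q$ of $0$ and an invariant representative $S$ such that $W\times S\to M$ is a diffeomorphism onto an open set. By Lemma 3.5 and right translation, we may assume that $W\times K\to G$ is a local diffeomorphism everywhere. It is injective, because $\chi(v)k=\chi(v')k'$ implies $\chi(v)\cdot m=\chi(v')\cdot m$. This proves (SL3).

Suppose the last claim fails for every shrinking. Then there are $g_n\notin K$ and $x_n\in S\cap\mathcal Z$ with $g_n\cdot x_n\in S$, such that $x_n$ and $g_n\cdot x_n$ tend to $m$. A subsequence of $(g_n)$ converges, necessarily to an element of $K$. Hence some $g_n$ equals $\chi(v)k$ with $v\in W$ and $k\in K$. But $\chi(v)\cdot(k\cdot x_n)\in S$ forces $v=0$, a contradiction. ∎

**Proposition 3.7.** *Suppose that the action is regular at $m$ and that $K$ is compact. For invariant $\mathfrak q$, there is an equivariant gauge $q$ whose zero set is parametrized by a germ with transversal derivative.*

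*Proof.* By Lemma 3.5, $K$ is a compact Lie group, and invariant complements $\mathfrak q$ exist by averaging a projection onto $H^0$. Let $(\alpha,\lambda)$ be the inverse of $a|_{\mathfrak q}\oplus\tau$, and put
$$\bar\alpha_x(w)=\int_K\operatorname{Ad}_k^{-1}\alpha_{k\cdot x}(k\cdot w)\,dk .$$
Then $\bar\alpha$ is equivariant and $\bar\alpha\circ a|_{\mathfrak q}=\mathrm{id}$. The family $(\bar\alpha,\lambda)$ is invertible, because its composition with $a|_{\mathfrak q}\oplus\tau$ is triangular with identities on the diagonal.

Theorem 2.3 gives an equivariant $q$ with $Tq\equiv\bar\alpha$. With the trivial group, it gives $q'$ with $Tq'\equiv\lambda$. By Lemma 2.2(3) and (A1), $(q,q')$ is a chart. The germ $\iota=(q,q')^{-1}(0,\cdot)$ parametrizes $q^{-1}(0)$, and $(Tq,Tq')\circ(a_\iota|_{\mathfrak q}\oplus T\iota)\equiv\mathrm{id}$. ∎

**Theorem 3.8 (Slice theorem — tame Fréchet).** *The following are equivalent.*

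1. *The stabilizer $K$ is compact and there is a slice at $m$.*
2. *The action on $M$ is proper and regular at $m$.*

*Proof.* Proposition 3.7 and Lemma 3.6, with $\mathcal Z=M$, show that (2) implies (1).

Assume (1). Take $\mathfrak q$ and $\chi$ from (SL3), and let $\iota$ parametrize the slice. Differentiating $\Psi(v,x)=\chi(v)\cdot\iota(x)$ along $v=0$ shows that $a_\iota|_{\mathfrak q}\oplus T\iota$ is invertible. Thus $H^0$ is the Lie algebra of $K$, which is finite-dimensional by compactness. By Lemma 3.4,
$$\tau_{\Psi(v,x)}=\chi(v)\cdot T_x\iota\tag{3.2}$$
is transversal along $\mathrm{id}_M$.

If $x_n\to m$ and $g_n\cdot x_n\to m$, let $v_n$ and $v_n'$ be the $\mathfrak q$-coordinates of these points. They tend to $0$, and $\chi(v_n')^{-1}g_n\chi(v_n)\in K$ by (SL2). So $(g_n)$ has a convergent subsequence. ∎

### 3.3 Application: Homogeneous spaces

**Corollary 3.9.** *Let $H\to G$ be a homomorphism of Lie groups that is a topological embedding and whose derivative at $e$ has a tame linear left inverse. Then $H\backslash G$ is a tame manifold, and $G\to H\backslash G$ is a principal $H$-bundle.*

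*Proof.* Left multiplication by $H$ is free, and it is proper at $e$. Right translation of a complement of $\mathfrak h$ gives a transversal family. Theorem 3.8 yields $S$ such that $H\times S\to G$ is a diffeomorphism onto an open set. The right translates of this map are the required local trivializations. The subgroup $H$ is locally closed, hence closed, so the quotient is Hausdorff. ∎

## 4 Normal form of an equivariant map

Let $f\colon M\to N$ be equivariant and $\mu=f(m)$. The definition of an equivariant normal form presupposes that $G_\mu$ is a Lie subgroup and involves only this subgroup. We therefore replace $G$ by $G_\mu$, so that **$G$ fixes $\mu$ from now on**. We keep the notation $K=G_m$.

### 4.1 General normal form theorem

We recall the tame version of [DR1, Definitions 4.1 and 4.2].

**Definition 4.1.** The map $f$ has an *equivariant normal form* at $m$ if $K$ is a compact Lie subgroup and there are

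- $K$-modules $X=H^1\oplus X'$ and $Y=H^2\oplus Y'$, with invariant summands,
- a linear slice $S$ at $m$, with an equivariant diffeomorphism $\iota\colon X\supseteq U\to S$, $\iota(0)=m$,
- an equivariant chart $\rho\colon(N,\mu)\to(Y,0)$,

such that
$$f\big(g\cdot\iota(x_1,x_2)\big)=g\cdot\rho^{-1}\big(\hat f(x_2)+f_{\rm sing}(x_1,x_2)\big)\qquad(g\in G).\tag{4.1}$$
Here $\hat f\colon X'\to Y'$ is an equivariant linear isomorphism. The map $f_{\rm sing}\colon U\to H^2$ is equivariant and satisfies $f_{\rm sing}(0,\cdot)=0$ and $Df_{\rm sing}(0)=0$.

**Definition 4.2.** The chain $\mathfrak g\to TM\to f^*TN$ is *regular at $m$* if $\dim H^0<\infty$ and there are a transversal family $\tau\colon X\to TM$, a frame $\beta$ of $f^*TN$, and splittings
$$X=H^1\oplus X',\qquad T_\mu N=H^2\oplus Y',$$
with $H^1=\ker(T_mf\circ\tau_m)$ and $Y'=\operatorname{img}T_mf$, such that
$$\operatorname{pr}_{Y'}\circ\beta_x\circ T_xf\circ\tau_x|_{X'}\colon X'\to Y'\tag{4.2}$$
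is an invertible family. The chain is *equivariantly regular at $m$* if these data can be chosen as follows.

- **(E1)** $X$ is a $K$-module, $\tau$ is equivariant, and the splittings are invariant.
- **(E2)** $\beta_x(w)=\omega_{\gamma(x)\cdot f(x)}(\gamma(x)\cdot w)$, where $\omega$ is a $K$-equivariant frame of $TN$ at $\mu$, and $\gamma\colon(M,m)\to(G,e)$ satisfies $\gamma(k\cdot x)=k\gamma(x)k^{-1}$ and $T\gamma\circ\tau=0$.

The basic choice in (E2) is the constant map $\gamma=e$, for which $\beta$ is the pull-back of $\omega$. A nonconstant $\gamma$ lets the frame move along the orbits. We use this freedom only to prove necessity.

For $\dim H^0<\infty$, regularity is the uniform tame regularity of [DR1, Definition 2.13] in arbitrary local trivializations. A frame $\theta$ of $TM$ corresponds to $\tau=\theta^{-1}|_X$, where $X$ is the chosen complement of $a_m\mathfrak g$.

**Theorem 4.3 (Equivariant normal form — characterization).** *The map $f$ has an equivariant normal form at $m$ if and only if the action on $M$ is proper at $m$ and the deformation chain is equivariantly regular at $m$.*

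*Proof.* **Sufficiency.** By Lemma 3.5, $K$ is a compact Lie subgroup. Choose $\mathfrak q$ invariant. Then $\Theta=a|_{\mathfrak q}\oplus\tau$ is equivariant and invertible. Corollary 2.4 gives equivariant charts $\kappa\colon M\to\mathfrak q\oplus X$ and $\rho\colon N\to T_\mu N$ with
$$T\kappa\equiv\Theta^{-1},\qquad T\rho\equiv\omega .$$

The germ $\iota_0=\kappa^{-1}|_X$ satisfies $T\iota_0\equiv\tau$ along $\iota_0$. Put $g=\gamma\circ\iota_0$ and $\iota=g\cdot\iota_0$. Then $\iota$ is equivariant. Since $Tg\equiv T\gamma\circ\tau=0$, we have $T\iota\equiv g\cdot\tau$, which is transversal by Lemma 3.4. By Lemma 3.6, $\iota$ parametrizes a slice. This slice is linear because $\iota$ is equivariant.

Let $h=\rho\circ f\circ\iota$. Equivariance of $f$ gives
$$Dh\equiv\omega\circ Tf\circ(g\cdot\tau)=\beta\circ Tf\circ\tau ,$$
where the right-hand side is evaluated along $\iota_0$. By (4.2) and Lemma 2.2(3), the family $\operatorname{pr}_{Y'}Dh|_{X'}$ is invertible. Let $\hat f$ be its value at $0$, so that $Dh(0)=\hat f\operatorname{pr}_{X'}$.

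What remains is the Lyapunov–Schmidt argument of [DR1, Theorem 3.5]. The equivariant map
$$\varphi(x_1,x_2)=\big(x_1,\ \hat f^{-1}\operatorname{pr}_{Y'}h(x_1,x_2)\big)$$
has a triangular, invertible derivative, and $D\varphi(0)=\mathrm{id}$. By (A1) we may replace $\iota$ by $\iota\circ\varphi^{-1}$. Then
$$h(x_1,x_2)=\hat f(x_2)+h'(x_1,x_2),\qquad h'\text{ with values in }H^2,\quad Dh'(0)=0 .\tag{4.3}$$
Finally, compose $\rho$ with the equivariant diffeomorphism $(y_1,y_2)\mapsto(y_1-h'(0,\hat f^{-1}y_2),\,y_2)$ of $H^2\oplus Y'$. This gives (4.1) with $f_{\rm sing}(x_1,x_2)=h'(x_1,x_2)-h'(0,x_2)$.

**Necessity.** By Theorem 3.8 and its proof, the action is proper at $m$, $\dim H^0<\infty$, and $T\iota$ is transversal. Corollary 2.4, applied to the Maurer–Cartan form, lets us choose $c$ equivariant under conjugation by $K$. Take $\mathfrak q$ invariant. By Lemma 3.6(1), $\Psi(v,x)=\chi(v)\cdot\iota(x)$ is an equivariant local diffeomorphism.

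Identify $T_\mu N$ with $Y$ through $T_\mu\rho$. Define $\tau$ by (3.2), and put
$$\omega=T\rho,\qquad\gamma(\Psi(v,x))=\chi(v)^{-1}.$$
These data are equivariant, and $T\gamma\circ\tau=0$ because $\gamma$ depends only on $v$. At $\Psi(v,x)$ we have $\beta\circ Tf\circ\tau=D(\rho\circ f\circ\iota)(x)$. By (4.1), the family (4.2) is constant and equal to $\hat f$. ∎

Taking $N$ to be a point, we see that a linear slice with compact stabilizer exists exactly when the action is proper at $m$ and is regular at $m$ with an equivariant transversal family.

### 4.2 Finite-dimensional cokernel

**Corollary 4.4.** *If $\dim H^2<\infty$, invertibility of (4.2) does not depend on $\beta$. In Theorem 4.3, condition (E2) may then be replaced by the existence of an equivariant frame of $TN$ at $\mu$.*

*Proof.* The family (4.2) is invertible if and only if $(Tf\circ\tau|_{X'})\oplus\beta^{-1}|_{H^2}$ is. By Lemma 2.2(2), a change of $\beta$ alters the latter by a negligible family. ∎

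### 4.3 Counterexamples

**Example 4.5 (Equivariance is needed).** Let $P$ be the $\mathbb Z_2$-manifold of Example 3.2, and let $\mathbb Z_2$ act trivially on $\Sigma$. Consider the equivariant maps
$$P\to\{\mathrm{pt}\}\qquad\text{and}\qquad\Sigma\to P,\quad y\mapsto(0,y).$$
Both actions are proper, and both chains are regular at $0$ in the constant frames. The first map satisfies (E2). The second satisfies (E1) and has a Fredholm derivative. Neither has an equivariant normal form, since that would linearize the action on $P$.

**Example 4.6 (The frame $\beta$ cannot be arbitrary).** Let $G$ be trivial, $N=\Sigma\oplus\Sigma$ and $V=\Sigma\oplus0$. Choose a smooth function $\eta$ equal to $0$ on $(-\infty,0]$ and to $2\pi$ on $[1,\infty)$. For $0<t<1$, let $O(t)$ rotate the $j$-th coordinate plane of $N$ by the angle $\eta(1/t-j)$, for every $j$. Put $O(t)=\mathrm{id}$ for $t\le0$. By (3.1), $O$ is an invertible family. The map
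$$f\colon(-1,1)\times V\to N,\qquad f(t,v)=O(t)v,$$
has a regular chain at $0$: with $X'=Y'=V$ and $\beta=O(t)^{-1}$, the family (4.2) is the identity.

Suppose $f$ had a normal form. Differentiating it at the points $(t,0)$, which all map to $0$, gives a continuous projection $\varpi\colon N\to V$ such that $\varpi O(t)|_V$ is onto for all small $t$. For $1/t\in[j,j+1]$ only the $j$-th plane is rotated, by some angle $\vartheta$. The $j$-th coordinate of $\varpi O(t)v$ is then $(\cos\vartheta+c_j\sin\vartheta)v_j$ for a constant $c_j$. This factor vanishes for some $\vartheta\in(0,\pi)$. Since $j$ is arbitrary, we have a contradiction.

Thus the trivialization of $f^*TN$ in [DR1, Theorem 3.11] cannot be arbitrary. The proof there uses trivializations induced by charts. Theorem 4.3 shows that any frames of $TM$ and $TN$ will do.

## 5 Moduli spaces

### 5.1 Kuranishi charts

For Fredholm complexes, the local model of the moduli space needs neither (E1) nor (E2). The stabilizer $K$ acts on $H^1$ and $H^2$ through the identifications
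$$H^1\cong\ker T_mf/a_m\mathfrak g,\qquad H^2\cong T_\mu N/\operatorname{img}T_mf .$$

**Theorem 5.1 (Kuranishi charts — Fredholm).** *Suppose that the chain is regular at $m$ with $H^1$ and $H^2$ finite-dimensional, and that the action on $f^{-1}(\mu)$ is proper at $m$. Then $K$ is a compact Lie group. There are an invariant open neighborhood $V\subseteq H^1$ of $0$, a smooth equivariant map $s\colon V\to H^2$ with $s(0)=0$ and $Ds(0)=0$, and an embedding $\psi\colon(V,0)\to(M,m)$ such that*
$$G\times_Ks^{-1}(0)\to f^{-1}(\mu),\qquad[g,v]\mapsto g\cdot\psi(v),$$
*is a homeomorphism onto an open subset. In particular, $s^{-1}(0)/K$ is homeomorphic to a neighborhood of $[m]$ in $f^{-1}(\mu)/G$.*

*Proof.* **Step 1: reduction without symmetry.** Choose any chart $\rho$ at $\mu$ with $T_\mu\rho=\mathrm{id}$. By Corollary 4.4 we may take $\beta=T\rho$. Corollary 2.4, with the trivial group, gives a germ $\iota\colon(X,0)\to(M,m)$ with $T\iota\equiv\tau$. After the coordinate change $\varphi$ from the proof of Theorem 4.3, the map $h=\rho\circ f\circ\iota$ has the form (4.3). The derivative of $\iota$ is still transversal, and $T_0\iota=\tau_m$.

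**Step 2: an action of $K$.** Let $S=q^{-1}(0)$ be the invariant submanifold of Proposition 3.7. In the coordinates $\Psi$ of Lemma 3.6(1), it is the graph $v=u(0,\iota(x))$, by Lemma 3.5. Hence
$$\iota'(x)=g(x)\cdot\iota(x),\qquad g(x)=\chi\big(u(0,\iota(x))\big),$$
is a local diffeomorphism from $X$ to $S$. Transport the action of $K$ on $S$ to an action $k*x$ near $0\in X$. Its linearization is the isotropy action on $X\cong T_mM/a_m\mathfrak g$, so it preserves $H^1$.

We have $\iota(k*x)=g(k*x)^{-1}k\,g(x)\cdot\iota(x)$. The group element on the right fixes $\mu$ and equals $k$ at $x=0$. Applying the fundamental theorem of calculus to its action in the chart $\rho$, we get a smooth family $A$ of linear maps with
$$h(k*x)=A(k,x)\,h(x),\qquad A(k,0)y=k\cdot y .\tag{5.1}$$

**Step 3: averaging the obstruction.** The germ
$$\pi(x)=\int_Kk^{-1}\cdot\operatorname{pr}_{H^1}(k*x)\,dk$$
is equivariant, and $D\pi(0)|_{H^1}=\mathrm{id}$. As $H^1$ is finite-dimensional, $\pi|_{H^1}$ has a local inverse $j$. Put $s_1=h\circ j=h'\circ j$.

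The map $h'-s_1\circ\pi$ vanishes on $\{x_2=0\}$, and its derivative vanishes at $0$. It therefore equals $E(x)x_2$ for a family $E$ with $E(0)=0$. Since $x_2=\hat f^{-1}\operatorname{pr}_{Y'}h(x)$, we obtain
$$s_1(\pi(x))=B(x)\,h(x),\qquad B(0)=\operatorname{pr}_{H^2}.$$
Insert $x=k*j(v)$ and use (5.1):
$$s_1(k\cdot v)=B\big(k*j(v)\big)\,A\big(k,j(v)\big)\,s_1(v).\tag{5.2}$$
At $v=0$, the operator on the right is the action of $k$ on $H^2$. Therefore
$$s(v):=\int_Kk^{-1}\cdot s_1(k\cdot v)\,dk=\Gamma(v)\,s_1(v),\qquad\Gamma(0)=\mathrm{id}.$$
The matrix $\Gamma(v)$ is invertible for small $v$. So $s$ is equivariant, vanishes to second order at $0$, and has the same zeros as $s_1$.

**Step 4: the quotient.** Shrink $S$ as in Lemma 3.6(2), with $\mathcal Z=f^{-1}(\mu)$. Put $\psi=\iota'\circ j$ on a small invariant ball $V$. Since $h^{-1}(0)\subseteq H^1$, the map $\psi$ takes $s^{-1}(0)$ homeomorphically onto an open subset of $S\cap\mathcal Z$. It is equivariant there, because its inverse is $\pi\circ(\iota')^{-1}$.

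By (SL3) and invariance of $\mathcal Z$, the map $G\times(S\cap\mathcal Z)\to\mathcal Z$ is open. By Lemma 3.6(2), its fibres are the $K$-orbits. This proves the theorem. ∎

By [DR1, Theorem 2.15], a chain of differential operators of a common order on a closed manifold, with coefficients depending tamely on a parameter, is uniformly tame regular at every parameter where it is an elliptic complex. This gives the following.

**Corollary 5.2 (Kuranishi charts — elliptic).** *Suppose that $G$ acts properly on $f^{-1}(\mu)$. Suppose that near each solution the deformation chain is, in some local trivializations, such a chain of differential operators, elliptic at that solution. Then $f^{-1}(\mu)/G$ has a finite-dimensional Kuranishi chart at every point.* ∎

### 5.2 Overdetermined equations

When the equation satisfies a Bianchi identity, the cokernel of $T_mf$ is typically infinite-dimensional. The chart can still be finite-dimensional.

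**Proposition 5.3.** *Let $N$ be a vector space and $\mu=0$. Suppose that the chain is regular at $m$ for the constant frame $\beta$, that $\dim H^1<\infty$, and that the action on $f^{-1}(0)$ is proper at $m$. Let $b_x\colon N\to Z$ be a family with $b_xf(x)=0$. Assume that $H^2=H'\oplus H''$, where*

- *$H'$ is finite-dimensional,*
- *$\ker b_m=H'\oplus Y'$, and this space is $K$-invariant,*
- *$b|_{H''}$ has a family of left inverses.*

*Then the conclusion of Theorem 5.1 holds with $H'\cong\ker b_m/\operatorname{img}T_mf$ in place of $H^2$.*

*Proof.* Take $\rho=\mathrm{id}$. The proof of Theorem 5.1 then reaches (5.2) without using $\dim H^2<\infty$. Write $s_1=s'+s''$ according to the splitting, and let $\ell$ be the left inverse. From $b\,s_1=0$ we get $s''=-\ell\,b\,s'$. Thus $s_1=J(v)s'$, where $J(0)$ is the inclusion of $H'$.

By (5.2), $s'(k\cdot v)=\operatorname{pr}_{H'}BAJ\,s'(v)$. At $v=0$ this operator is the action of $k$ on $\ker b_m/Y'$. Average $s'$ in place of $s_1$ and conclude as before. ∎

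## 6 Outlook

Theorem 4.3 characterizes the equivariant normal form in the tame category, and Theorem 5.1 shows that its obstructions do not affect Fredholm moduli spaces. Two questions remain open.

1. Lemma 3.5 produces Lie subgroups only when $\ker a_m$ is finite-dimensional. Is a stabilizer a Lie subgroup whenever the infinitesimal action has a tame generalized inverse? A positive answer would make the standing assumption on $G_\mu$ a consequence of a linear condition.
2. Can the nonlinearizable behavior of Example 3.2 occur on a space of solutions of a natural geometric equation?

## Appendix A. Tame calculus

For a Banach space $B$, let $\Sigma(B)$ be the space of sequences $(y_j)_{j\ge0}$ in $B$ for which all norms $\|y\|_n=\sum_je^{nj}\|y_j\|_B$ are finite. A tame space is a tame direct summand of some $\Sigma(B)$. A continuous map $h$ is tame if near each point there is $r$ with $\|h(x)\|_n\le C(1+\|x\|_{n+r})$ for all $n$. It is tame smooth if it is smooth and all its derivatives are tame. We use two results of Hamilton.

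**(A1)** [Ha, Theorem III.1.1.1] A tame smooth germ between tame spaces whose derivative is an invertible family is a tame local diffeomorphism.

**(A2)** [Ha, Theorem II.3.1.1] If a tame smooth family of linear maps has a continuous and tame family of inverses, then the latter is tame smooth.

Rescaling the linear arguments, as in [Ha, Lemma II.2.1.7], shows that a tame family of multilinear maps satisfies, locally in $x$ and for all $v_i$,
$$\|A(x)(v_1,\dots,v_k)\|_n\le C(1+\|x\|_{n+r})\prod_i\|v_i\|_r+C\sum_i\|v_i\|_{n+r}\prod_{l\ne i}\|v_l\|_r .\tag{A.1}$$

## Appendix B. Slices

Let $K=G_m$. A submanifold $S\ni m$ is a *slice* if it has the following properties.

- **(SL1)** $K\cdot S\subseteq S$.
- **(SL2)** If $g\cdot S$ meets $S$, then $g\in K$.
- **(SL3)** $K$ is a Lie subgroup. There are a complement $\mathfrak q$ of its Lie algebra, an open neighborhood $W\subseteq\mathfrak q$ of $0$, and a map $\chi\colon(W,0)\to(G,e)$ tangent to the inclusion, such that $(v,k)\mapsto\chi(v)k$ and $(v,x)\mapsto\chi(v)\cdot x$ are diffeomorphisms from $W\times K$ and $W\times S$ onto open sets.

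A slice is *linear* if $(S,m)$ is equivariantly diffeomorphic to an invariant neighborhood of $0$ in a $K$-module.

For compact $K$, linear slices are exactly the slices of [DR1]. The one further requirement there is that the points of $S$ with stabilizer conjugate to $K$ form a closed submanifold. By (SL2), such a stabilizer is contained in $K$. It has the same dimension and number of components as $K$, so it equals $K$. In a linear slice these points correspond to the fixed subspace, which is a direct summand by averaging.
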